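# Casimir scaling and lower bounds on the higher cumulants of the QCD vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casimir scaling of static potentials is usually taken to mean that field correlators beyond the Gaussian one are strongly suppressed. We prove model-independent bounds in the opposite direction for ensembles of $SU(3)$ gauge fields. In a smooth four-dimensional vacuum with a short correlation length, every even cumulant is at least of the order of the Gaussian one. Instantons show that this order is optimal. The Casimir test therefore bounds the correlation length from below, both for small Wilson loops and for the static potential. We also show that no smooth ensemble with nonzero field strength obeys Casimir scaling exactly.

## 1. Introduction

Static sources in different colour representations probe different correlators of the confining vacuum. On the lattice their potentials are proportional to the quadratic Casimir within 5% up to 1 fm [1]. Shevchenko and Simonov [2] made this a test of vacuum models and inferred that the higher cumulants of the field strength are strongly suppressed. They left two readings open: each higher cumulant is small, or they are large and their scaling-violating parts cancel.

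The first reading underlies the field correlator method [3, 4]. Its power counting gives the $k$-th cumulant the size $(\bar F T_g^2)^k$, where $\bar F$ is a typical field and $T_g$ the correlation length. A shorter $T_g$ should then give a more Gaussian vacuum and better scaling.

Later work has modelled the higher cumulants [5] and related scaling violation to colourless exchanges [6]. Exact scaling of one loop in all representations is equivalent to diffusion on the group [7]. Perturbation theory first violates scaling at three loops [8]. The Bianchi identity is known to relate the confining two-point correlator to the three-point one [9], [3, eqs. (2.19), (2.20)]. To our knowledge, none of this has been turned into a model-independent limit on how small the higher cumulants or the scaling violation can be.

We derive such limits. Section 2 bounds the cumulants from below and shows that the power counting above is impossible in four dimensions. Section 3 treats optimality and gives numbers. Section 4 concerns finite loops and the static potential, and Section 5 exact scaling.

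## 2. Casimir scaling and the higher cumulants

By an *ensemble* we mean a probability measure on $SU(3)$ gauge fields, with the coupling absorbed into $A_\mu$. Fields transported to a base point are also averaged over colour rotations at that point. With $U(C)$ the holonomy of a loop and $\mathrm{Tr}_D 1=1$, put

$$W_D(C)=\mathrm{Re}\langle \mathrm{Tr}_D\,U(C)\rangle,\qquad \Delta_D(C)=\ln W_D(C)-d_D\ln W_3(C), \tag{1}$$

where $d_D=C_D/C_F$ and $C_F=4/3$. Casimir scaling means $\Delta_D=0$. The potential is $V_D(R)=-\lim_{T\to\infty}T^{-1}\ln W_D(R,T)$.

We call an ensemble *smooth* if, in the Fock–Schwinger gauge $x_\mu A_\mu=0$, the maxima of $A$ and of each of its derivatives over bounded regions have finite moments of all orders. In this section the ensemble is smooth and invariant under translations and $O(4)$.

For colour vectors write $X\cdot Y=X^aY^a$ and $(X\times Y)^c=f^{abc}X^aY^b$. If $x_i$ are the eigenvalues of $X^aT^a$, then $(x_i-x_j)^2\le 2\sum_k x_k^2=|X|^2$. Hence

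$$|X\times Y|\le |X|\,|Y| . \tag{2}$$

In the Fock–Schwinger gauge let $E_i(r)=F_{4i}(re_4)$ and $B(r)=F_{12}(re_4)$. The two-point correlator is described by the standard functions [3]

$$\langle B(r)\cdot B(0)\rangle=\mathcal D_\perp=\mathcal D+\mathcal D_1,\qquad \langle E_1(r)\cdot E_1(0)\rangle=\mathcal D_\parallel=\mathcal D+\mathcal D_1+\tfrac r2\mathcal D_1' ,$$

with $\mathcal D_1(\infty)=0$. Our normalisation is six times that of [3]. Define

$$m_k=\langle |B(0)|^k\rangle,\qquad \kappa=\frac{\mathcal D(0)}{m_2},\qquad T_g^2=\frac1{\mathcal D(0)}\int_0^\infty r|\mathcal D|\,dr,\qquad \eta=m_2T_g^4 . \tag{3}$$

We assume $\kappa>0$ and $T_g<\infty$. For an exponential profile $T_g$ is the decay length. The number $\eta$ is the square of the expansion parameter $\bar FT_g^2$. If $\mathcal D\ge0$, the Gaussian string tension $\sigma_G=\frac1{12}\int d^2x\,\mathcal D$ satisfies

$$\sigma_GT_g^2=\frac{\pi}{6}\kappa\eta . \tag{4}$$

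We need the triple correlator

$$t(u,r)=\langle (E_1(u)\times E_2(r))\cdot B(0)\rangle,\qquad \tau=\sup_{0\le u\le r}|t(u,r)| ,$$

and two quartic correlators, divided by their factorised values:

$$1+K=\frac{m_4}{\frac54m_2^2},\qquad 1+K_f=\sup_{u,r}\frac{\langle|E_1(u)\times E_2(r)|^2\rangle}{\frac38m_2^2}. \tag{5}$$

If the quartic cumulant vanishes, then $K=K_f=0$. For $K_f$ this uses $f^{abc}f^{abc}=24$ and $\langle E_1(u)\cdot E_2(r)\rangle=0$.

Let us first see what the Casimir test measures. The only quartic invariant of $su(3)$ is $|X|^4$. Averaging over directions gives

$$\mathrm{Tr}_DX^2=\frac{C_D}{8}|X|^2,\qquad \mathrm{Tr}_DX^4=\frac{3C_D^2-\frac32C_D}{80}|X|^4 .$$

Shrink a planar loop of area $S$ at fixed shape. Its holonomy is $e^{iX}$ with $X=\pm SB(0)+o(S)$, and

$$\ln W_D=-\frac{C_D}{16}\langle|X|^2\rangle+\frac{C_D^2-\frac12C_D}{640}\langle|X|^4\rangle-\frac{C_D^2}{512}\langle|X|^2\rangle^2+O(S^6).$$

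With $s=-\ln W_3=m_2S^2/12+o(S^2)$ this becomes

$$\Delta_D=\tfrac12K\,d_D(d_D-1)\,s^2+o(s^2). \tag{6}$$

So $K$ is the coefficient of the $d_D^2$ term of [2] for small loops. At this order the test does not see $\tau$ or $K_f$.

**Theorem 1.** *For every such ensemble and all $r>0$,*

$$|\mathcal D'(r)|\le r\tau\le r\,m_3,\qquad \tau\ge\frac{\kappa m_2}{2T_g^2}, \tag{7}$$

$$1+K\ge\frac{\kappa^2}{5\eta},\qquad 1+K_f\ge\frac{2\kappa^2}{3\eta}. \tag{8}$$

*Let $\varphi=T_g^2B^a(0)$ be one colour component, so that $\langle\varphi^2\rangle=\eta/8$. For each $k\ge2$ there is a number $b_k$, independent of the ensemble, such that the cumulant of order $2k$ obeys*

$$\langle\langle\varphi^{2k}\rangle\rangle\ge\Big(8^{-k}-\frac{b_k\eta}{\kappa^2}\Big)\Big(\frac\kappa2\Big)^{2k-2}\eta \tag{9}$$

*whenever the first bracket is positive.*

*Proof.* We begin with a form of the identity of [9]. In our gauge $A_\mu(x)=\int_0^1 v\,x_\nu F_{\nu\mu}(vx)\,dv$. By $O(4)$ covariance,

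$$\langle A_\mu(x)\cdot F_{12}(0)\rangle=a(|x|)\,(x_1\delta_{\mu2}-x_2\delta_{\mu1}),\qquad a(r)=\frac1{r^2}\int_0^ru\,\mathcal D_\parallel(u)\,du .$$

At $x=re_4$ the correlator of $\partial_1A_2-\partial_2A_1$ with $B(0)$ is therefore $2a(r)$. At the same point $A_i=X_i/r$, where $X_i=\int_0^ruE_i(u)\,du$. Since $F_{12}=\partial_1A_2-\partial_2A_1+A_1\times A_2$, we get

$$\langle(X_1\times X_2)\cdot B(0)\rangle=r^2\mathcal D_\perp(r)-2\int_0^ru\,\mathcal D_\parallel\,du=\int_0^ru^2\mathcal D'(u)\,du .$$

The function $\mathcal D_1$ has cancelled. Differentiate in $r$. The two terms on the left are equal by the reflection $x_1\leftrightarrow x_2$, so

$$\mathcal D'(r)=\frac2r\int_0^ru\,t(u,r)\,du. \tag{10}$$

This gives $|\mathcal D'|\le r\tau$. Each of $|E_1(u)|$, $|E_2(r)|$ and $|B(0)|$ has the same distribution, so (2) and Hölder's inequality give $\tau\le m_3$.

It follows that $|\mathcal D(r)|\ge\mathcal D(0)-\tau r^2/2$. Integrating up to the zero of the right side yields $\mathcal D(0)T_g^2\ge\mathcal D(0)^2/(2\tau)$. This completes (7).

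The Schwarz inequality gives

$$\tau^2\le m_3^2\le m_2m_4=\tfrac54(1+K)\,m_2^3,\qquad \tau^2\le\tfrac38(1+K_f)\,m_2^3. \tag{11}$$

Together with (7), these prove (8).

For (9), put $\epsilon=m_2^3/m_3^2$. Then $\epsilon\le1$, and $\epsilon\le4\eta/\kappa^2$ by (7). The sequence $m_j$ is logarithmically convex, so for $i,j\ge2$

$$m_im_j\le m_2m_{i+j-2}\le\epsilon\,m_{i+j},\qquad m_{2k}\ge m_2\,(m_3/m_2)^{2k-2}. \tag{12}$$

The component $B^a$ has zero mean. Its cumulant of order $2k$ is its moment of order $2k$ plus a fixed combination of products of at least two moments, each of order at least two. By (12), each product is at most $\epsilon\,m_{2k}$ in modulus.

Averaging over colour rotations replaces $(B^a)^2$ by $|B|^2/8$. Jensen's inequality therefore bounds the leading moment below by $8^{-k}m_{2k}$. The second inequality in (12), with (7), now gives (9). ∎

Thus, as $\eta\to0$ at fixed $\kappa$, the cumulant of order $2k$ is at least of order $\eta$, and not of order $\eta^k$. The normalised cumulants grow without bound. For $\mathcal D\ge0$, eqs. (4), (6) and (8) give the following necessary condition:

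$$\text{Casimir scaling of small loops}\quad\Longrightarrow\quad \sigma_GT_g^2\ge\frac{\pi\kappa^3}{30}. \tag{13}$$

A vanishing quartic cumulant requires more, namely $\sigma_GT_g^2\ge\pi\kappa^3/9$. This also constrains the extended Gaussian model of [3], which keeps the triple correlator and factorises the higher ones.

## 3. Casimir scaling and instantons

Instantons show that Theorem 1 is sharp in two respects.

At every point of an instanton of size $\rho$, the vectors $E_1,E_2,B$ are orthogonal vectors of one $su(2)$ subalgebra. They have the common length $\phi=4\rho^2/(x^2+\rho^2)^2$. Hence $(E_1\times E_2)\cdot B=\pm\phi^3$, with the same sign at all points and in all frames.

Cut the singular-gauge field off smoothly at radius $\Lambda\rho$. This changes $\int|F|^3$ by a relative amount $O(\Lambda^{-8})$. Place disjoint copies, with independent colour orientations, on a lattice of density $n$. Then shift the configuration at random and apply a random element of $O(4)$. The result is an ensemble of the class considered, and by (10)

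$$\lim_{r\to0}\frac{|\mathcal D'(r)|}{r\,m_3}=\frac{|t(0,0)|}{m_3}\longrightarrow1\qquad(\Lambda\to\infty).$$

So the constant in $|\mathcal D'|\le r\,m_3$ cannot be lowered.

Now fix a large $\Lambda$ and let $n\to0$. All $m_k$ and both two-point functions are proportional to $n$. Thus $T_g$ and $\kappa$ stay fixed, with $\kappa$ near 1 because $\mathcal D_1=0$ for a self-dual field, and $\eta\propto n$. The cumulants in (9) are $O(\eta)$, while $K$ and $K_f$ are $O(1/\eta)$. The powers of $\eta$ in (8) and (9) are therefore optimal.

In [2] the instanton gas served as an example that fails the test. Theorem 1 shows that every vacuum with small $\eta$ and fixed $\kappa$ has higher cumulants at least of the same order as that gas.

The bounds matter at realistic parameters. Take $\sigma_G=0.19\ \mathrm{GeV}^2$ and $\kappa=0.9$. Then (13) requires $T_g>0.12$ fm for any nonnegative profile. At $T_g=0.1$ fm, (8) gives $K>0.5$ and $K_f>4$.

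Knowing the profile gives more. By (7), an exponential $\mathcal D$ cannot persist down to $r=0$. If it holds near $r=T_g/2$, then $\tau\ge2e^{-1/2}\kappa m_2/T_g^2$.

The quenched lattice fit quoted in [3, eq. (2.16)] reaches that distance. It has $T_g=0.22$ fm, $\kappa\approx0.9$ and gluon condensate $G_2=3m_2/\pi^2=0.14\ \mathrm{GeV}^4$, so $\eta\approx0.71$. For these central values (11) gives

$$K\gtrsim0.3,\qquad K_f\gtrsim3.4 .$$

The first number is not significant given the uncertainty of the fit. The second says that the commutator correlator is more than four times its factorised value. This conclusion assumes that the fitted nonperturbative part is the correlator of an actual ensemble, as the stochastic picture does.

## 4. Screening and the static potential

We now turn to finite loops. Smoothness is not needed here, and the ensemble may live on a lattice. We assume at least three dimensions, and invariance under translations and permutations of the axes.

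Let $U$ be the holonomy of an $R\times T$ rectangle. Let $U'$ be that of a parallel copy at perpendicular distance $H$, transported to the same corner along the connecting edge. With $P(U)=U-\frac13\mathrm{tr}\,U$, define their colour correlation

$$c(R,T,H)=\frac{\mathrm{Re}\langle\mathrm{tr}\,P(U)^\dagger P(U')\rangle}{\langle\mathrm{tr}\,P(U)^\dagger P(U)\rangle}. \tag{14}$$

For small loops this tends to $\mathcal D_\perp(H)/m_2$. The distance $H$ at which $c$ falls to $1/2$ is the analogue of $T_g$ for finite loops.

To take $T\to\infty$ we will use either of two properties.

* **(RP)** The ensemble is reflection positive, as Wilson's lattice theory is.
* **(FR)** Colour correlations have finite range in time. Precisely, cut the strip of width $R$ into squares, and let $u_i$ be their adjoint holonomies, transported along one source line to a common point. Then $(u_i)_{i\le j}$ is independent of $(u_i)_{i\ge j+2}$ for every $j$. In this case $T\to\infty$ is taken along multiples of $R$.

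**Theorem 2.** *For all $R,T,H$,*

$$\big(1-c(R,T,H)\big)\big(1-W_8(R,T)\big)\le\frac92\Big(\sqrt{1-W_3(R,H)}+\sqrt{1-W_3(T,H)}\Big)^2, \tag{15}$$

$$|W_6(R,T)-W_3(R,T)|\le\tfrac23\big(1-W_8(R,T)\big). \tag{16}$$

*There are absolute constants $C_0,\delta_0>0$ with the following property. If (RP) or (FR) holds, $c(R,R,H)\le\frac12$, and $\delta=1-W_3(R,H)\le\delta_0$, then*

$$V_8(R)\le C_0\,\delta/R. \tag{17}$$

*Proof.* Use the norm $\|M\|^2=\frac13\langle\mathrm{tr}\,M^\dagger M\rangle$. From $|\mathrm{tr}\,U|^2=1+8\,\mathrm{Tr}_8U$ we obtain

$$\|P(U)\|^2=\tfrac89(1-W_8),\qquad \|P(U)-P(U')\|^2=\tfrac{16}9(1-c)(1-W_8).$$

Gauge the four edges joining the two rectangles to unity. Then $U=g_1g_2g_3g_4$ and $U'=g_1'g_2'g_3'g_4'$, where $g_i'g_i^{-1}$ is the holonomy of a side face of the box. Thus $\|g_i-g_i'\|^2=2(1-W_3)$ for that face. Since $P$ is an orthogonal projection and all factors are unitary,

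$$\|P(U)-P(U')\|\le\|U-U'\|\le\sum_{i=1}^4\|g_i-g_i'\| .$$

Two faces are $R\times H$ and two are $T\times H$. This gives (15).

The characters of $6$ and $\bar3$ are $\frac12[(\mathrm{tr}\,U)^2\pm\mathrm{tr}\,U^2]$. Hence $\mathrm{Tr}_6U-\mathrm{Tr}_{\bar3}U=\frac14\mathrm{tr}\,P(U)^2$. Its modulus is at most $\frac14\mathrm{tr}\,P^\dagger P$, which gives (16).

For (17), put $\zeta=1-W_8(R,R)$. By (15), $\zeta\le36\delta$.

Under (RP), $W_8(R,T)$ is an average of $e^{-ET}$ over energies $E\ge V_8(R)$. So $RV_8(R)\le-\ln(1-\zeta)$, and (17) follows.

Under (FR), write $u_i=1+e_i$. By Schur's lemma $\langle e_1\cdots e_m\rangle=w_m\cdot1$ for some real number $w_m$, and $w_1=-\zeta$. In operator norm, $\langle\|e_i\|_{\rm op}^2\rangle\le16\zeta$. The even-numbered factors are mutually independent, and so are the odd-numbered ones. Applying the Schwarz inequality to these two groups gives $|w_m|\le(16\zeta)^{m/2}$.

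Expand $\prod_i(1+e_i)$. Each term splits into runs of consecutive factors $e_i$, and different runs are independent. Summing over the runs gives

$$\sum_{k\ge0}W_8(R,kR)\,z^k=\frac{G(z)}{1-zG(z)},\qquad G(z)=1+\sum_{m\ge1}w_mz^m .$$

For $\zeta\le10^{-4}$ we have $|G-1|\le72\zeta$ on $|z|\le2$. By Rouché's theorem, $1-zG$ has exactly one zero $z_0$ in this disc. It is simple and real, and $z_0=1/G(z_0)$. This pole determines the behaviour at large $k$, so $RV_8(R)=\ln z_0\le73\zeta$. ∎

Consider a vacuum in which $c(R,R,H)\le\frac12$ for a fixed $H$ and all $R$. Suppose that for $R\ge H$

$$V_3(R)\ge\sigma R,\qquad 1-W_3(R,H)\le\alpha\,\sigma RH,$$

where the constant $\alpha$ allows for a perimeter term. The Gaussian picture predicts these properties with $H\sim T_g$ and $\alpha\sim1$. Under (RP) or (FR), Theorem 2 gives

$$\frac{V_8(R)}{V_3(R)}\le C_0\,\alpha\,\frac HR\qquad\text{for}\qquad H\le R\le\frac{\delta_0}{\alpha\sigma H}. \tag{18}$$

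When $\sigma H^2\to0$, this range extends far beyond $H$, and the ratio tends to zero instead of $9/4$. The higher cumulants then cancel the whole Gaussian contribution to the adjoint string tension. By (16), the sextet loop approaches the triplet one.

Conversely, suppose Casimir scaling holds for all $R\le R_0$. Apply (18) at $R=\min(R_0,\delta_0/\alpha\sigma H)$; if this is less than $H$, the next bound is immediate. We obtain

$$H\ge\frac{\rm const}{\alpha}\,\min\big(R_0,\sigma^{-1/2}\big). \tag{19}$$

This is the counterpart of (13) for the static potential. That asymptotic string tensions depend only on triality is a familiar expectation [10]. The content of (15) and (18) is that a short correlation length forces screening to set in early. The third dimension is essential, since two-dimensional Yang–Mills theory scales exactly with zero correlation length.

Some restriction on the perimeter term is unavoidable, as the following construction shows.

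**Proposition.** *There is a constant $\mu_0$ with the following property. For any function $s(C)\ge\mu_0|C|$ of unoriented self-avoiding loops in $\mathbb Z^4$, there is a gauge-invariant ensemble with $W_D(C)=e^{-d_Ds(C)}$ for all such $C$ and all $D$. It has every lattice symmetry of $s$.*

*Proof.* Let $h_s=\sum_D(\dim D)\,\chi_D\,e^{-d_Ds}$ be the heat kernel, and put $w(C)=h_{s(C)}(U(C))-1$. Since $d_D\ge1$ for nontrivial $D$, we have $|w(C)|\le{\rm const}\cdot e^{-s(C)}$.

On a finite set of links, take the density $\sum\prod w(C)$ with respect to Haar measure. The sum runs over families of loops with no common sites, including the empty family.

Integrating over a link removes exactly the terms that contain it. So these densities are normalised and consistent, and $U(C)$ has distribution $h_{s(C)}$.

By the Kotecký–Preiss theorem [11], such a sum is nonzero if $\sum_{C\ni x}|w(C)|e^{|C|}\le1$ at every site $x$. At most $8^m$ loops of length $m$ pass through a site, so the condition holds for large $\mu_0$. It also holds for the weights $vw$ with $0\le v\le1$. The density is therefore positive by continuity in $v$. Kolmogorov's extension theorem gives the ensemble on $\mathbb Z^4$. ∎

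The use of a hard-core gas to build a positive measure follows Shearer's construction [12]. Choosing $s=\sigma\,{\rm Area}+\mu_0|C|$, with the minimal area, gives linear confinement with exact Casimir scaling. We do not claim that this ensemble is reflection positive.

One may also admit a pair of disjoint plaquettes $p,q$ as a single object, with a small weight $\lambda\,\mathrm{Re}\chi_3(U_p)\,\mathrm{Re}\chi_3(U_q)$. The same proof shows that no $W_D(C)$ changes, while the connected correlator of these two traces becomes $\lambda/4$. Even exact scaling of all potentials therefore leaves this higher correlator undetermined.

## 5. Casimir scaling and the shape of the contour

Truncating the cumulant series at second order gives exact scaling for every planar loop [2]. We now show that no smooth ensemble realises this truncation unless its field strength vanishes. No invariance is assumed in this section.

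Describe a hexagon in the $(1,2)$ plane by its vertices $p\in\mathbb R^{12}$. Let $\mathcal U$ be any nonempty bounded open set of hexagons. For instance, $\mathcal U$ may consist of convex hexagons arbitrarily close to a rectangle, with one slight kink in the world line of each source.

**Theorem 3.** *There is a constant $c_{\mathcal U}>0$ such that, for every smooth ensemble with $m_2=\langle|F_{12}(0)|^2\rangle$,*

$$\liminf_{\varepsilon\to0}\ \varepsilon^{-16}\sup_{p\in\mathcal U}\ \max_{D=6,\,15a,\,15s}|\Delta_D(\varepsilon p)|\ \ge\ c_{\mathcal U}\,m_2^4 . \tag{20}$$

*The exponent 16 cannot be lowered.*

*Proof.* Denote the supremum by $b(\varepsilon)$. By smoothness, $\Delta_D(p)=Q_D(p)+O(|p|^{17})$, where $Q_D$ is a polynomial of degree at most 16. This expansion also holds for degenerate and self-intersecting hexagons.

The supremum over $\mathcal U$ is a norm on this finite-dimensional space of polynomials. Apply this to $Q_D(\varepsilon\,\cdot)$. For any fixed hexagon $q$ we get

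$$|\Delta_D(\varepsilon q)|\le C(\mathcal U,q)\,b(\varepsilon)+O(\varepsilon^{17}), \tag{21}$$

where $C(\mathcal U,q)$ does not depend on the ensemble.

We use (21) for two hexagons. One is a triangle $C$ of area $\varepsilon^2$ with a repeated vertex. The other is the same triangle traversed twice, $C^2$.

For any representation, $\chi(U^2)$ is the character of the symmetric square minus that of the antisymmetric square. The symmetric and antisymmetric squares of $3$ are $6$ and $\bar3$. Those of $6$ are $15s\oplus\bar6$ and $15a$. Therefore

$$W_3(C^2)=2W_6(C)-W_3(C),\qquad W_6(C^2)=\tfrac52W_{15s}(C)+W_6(C)-\tfrac52W_{15a}(C). \tag{22}$$

The first identity is familiar from work on double-winding loops [13].

Put $s=-\ln W_3(C)$, and use $d_6=\frac52$, $d_{15a}=4$, $d_{15s}=7$. Up to errors $O(\max_D|\Delta_D(C)|)$, with absolute constants, (22) gives

$$\ln W_6(C^2)=\ln\big(\tfrac52e^{-7s}+e^{-5s/2}-\tfrac52e^{-4s}\big)=-10s-\tfrac{45}8s^2-\tfrac{135}{16}s^3-\tfrac{1350}{128}s^4+O(s^5),$$

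$$\tfrac52\ln W_3(C^2)=\tfrac52\ln\big(2e^{-5s/2}-e^{-s}\big)=-10s-\tfrac{45}8s^2-\tfrac{135}{16}s^3-\tfrac{1755}{128}s^4+O(s^5).$$

The first three orders agree and the fourth does not:

$$\Delta_6(C^2)=\tfrac{405}{128}s^4+O(s^5)+O\big(\max_D|\Delta_D(C)|\big). \tag{23}$$

Since $s=m_2\varepsilon^4/12+o(\varepsilon^4)$, eqs. (21) and (23) prove (20).

For optimality, take $A_1=0$ and $A_2=x_1X$, with $X$ a constant isotropic Gaussian colour vector. A simple loop of area $S$ has holonomy $e^{\pm iSX}$. Put $y=m_2S^2/8$. Summing the Wick pairings gives

$$W_D=1-\frac{C_D}2y+\frac{3C_D^2-\frac32C_D}{24}y^2-\frac{15C_D^3-\frac{45}2C_D^2+\frac{45}4C_D}{720}y^3+O(y^4).$$

Hence $\ln W_D=-C_D\big(\frac y2+\frac{y^2}{16}+\frac{y^3}{64}\big)+O(y^4)$. So $\Delta_D=O(\varepsilon^{16})$ on simple hexagons. ∎

The unavoidable violation is of eighth order in the field. This is the order $g^8$ at which the perturbative potential first violates scaling [8]. For smooth ensembles, Theorem 3 shows that no choice of the higher correlators can postpone it.

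## 6. Discussion

The test of [2] limits the scaling-violating terms from above. The results here add limits from below, and they settle the choice between its two readings when the correlation length is short. At fixed $\kappa$ and small $\sigma_GT_g^2$, the higher cumulants cannot be individually small, by (9). Nor can their scaling-violating parts cancel, by (6) and (8). Equation (18) gives the same conclusion for the potential. A confining vacuum of the kind considered here can show Casimir scaling only if its correlation length is at least a fixed fraction of $\sigma^{-1/2}$, where the cumulant expansion has no parametrically small quantity.

These results have definite limits. They do not conflict with the lattice data, and they do not explain the measured accuracy of scaling. Theorems 1 and 3 concern smooth probability measures, and subtracting a perturbative part from a correlator need not preserve positivity. Theorem 2 applies to the full lattice theory, but it is informative only when the perimeter term is small. Its constants are too weak for a numerical test at 1 fm.

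Theorem 1 can be tested directly. Gauge fields at positive gradient-flow time [14] are smooth, and $\mathcal D$, $\tau$, $K$ and $K_f$ can all be measured on the same configurations. A comparison with (7) would show how close the QCD vacuum is to the instanton extreme. It remains open whether reflection positivity gives a version of (17) that is free of the self-energy.
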